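# Inverse Poole–Frenkel Law for Charge Carrier Transport in Three-Dimensional Gaussian Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature hopping mobility is derived for three-dimensional films with Gaussian site energies whose correlation decays as $r^{-p}$. For every $p>1$, and for uncorrelated disorder, the coefficient of the Poole–Frenkel term $T^{-3/2}\sqrt E$ is obtained in closed form. It vanishes for $1<p\le p_c$ and is negative for $p>p_c$, where $p_c=1.690\ldots$ solves $2^p(2-p)=1$. For uncorrelated disorder it equals $-2\sqrt2/3$. A finite positive coefficient is possible only for $p=1$. The accepted field laws for uncorrelated and $r^{-3}$-correlated disorder therefore fail in this limit, in both exponent and sign.

PACS numbers: 72.80.Le, 72.20.Ee, 72.20.Ht

Carriers in amorphous organic semiconductors hop among localized states whose energies have a nearly Gaussian distribution of width $\sigma$. Their mobility usually follows the Poole–Frenkel (PF) law $\mu\propto\exp(\gamma\sqrt E)$. Mahapatro and Ghosh [1] extracted $\gamma(T)$ from space-charge-limited currents in copper and zinc phthalocyanine. They compared it with the uncorrelated Gaussian disorder model (UGDM) [2] and with the correlated model (CGDM) [3–5]. The $T^{-3/2}$ dependence of the CGDM fitted better, and they concluded that spatial correlation governs the transport. They left its origin open. To narrow it down, one needs to know which correlations can produce a PF law in three dimensions.

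The existing theory has three parts. (i) In one dimension, a correlation $r^{-p}$ makes $\ln\mu$ rise as $E^{p/(p+1)}$ [4,6]. A recent optimal-fluctuation treatment finds the same exponent and lists higher dimensions as an open problem [7]. (ii) In three dimensions, simulations with $p=1$ on a lattice of spacing $b$ are fitted by [5]

$$\ln\frac{\mu}{\mu_0}=-\Big(\frac{3\sigma}{5k_BT}\Big)^2+C_0\Big[\Big(\frac{\sigma}{k_BT}\Big)^{3/2}-\Gamma\Big]\sqrt{\frac{ebE}{\sigma}},\qquad C_0\approx0.78. \tag{1}$$

(iii) The one-dimensional exponents are also used in three dimensions, with support from simulations. They give a rise as $E^{3/4}$ for quadrupolar disorder ($p=3$) and as $E$ for the UGDM [6,8]. In this paper we determine the low-temperature value of $C_0$ exactly for all $p>1$. We prove that the field *lowers* the mobility once $p>1.690$.

We consider a simple cubic lattice and measure lengths in units of $b$. The site energies are Gaussian, with mean zero and $\langle U_xU_y\rangle=\sigma^2c(x-y)$, where $c(0)=1$. We make three assumptions.

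(i) The function $c$ is a nonincreasing function of distance. We write $c(k)$ for its value at distance $|k|$.

(ii) The energies have an independent on-site part, however small. That is, $c(x-y)-c_0\delta_{xy}$ is positive semidefinite for some $c_0>0$.

(iii) Either $c(x)\sim A|x|^{-p}$ with $A>0$ and $0<p\le2$, or $c(x)=O(|x|^{-p})$ for some $p>2$.

The UGDM is included, as is $c(x)=c_0\delta_{x0}+(1-c_0)(1+|x|^2)^{-p/2}$ for every $p$. The field points along $z$. We put

$$s=\frac{\sigma}{k_BT},\qquad F=\frac{ebE}{k_BT},\qquad W_x=\frac{U_x}{k_BT}-Fz .$$

Independent carriers hop between nearest neighbours at the Miller–Abrahams rate $\nu_0\exp[-(W_y-W_x)_+]$ [9], where $a_+=\max(a,0)$. All asymptotic statements refer to the limit

$$s\to\infty,\qquad F/\ln s\to\infty,\qquad F/s^2\to0. \tag{2}$$

This includes cooling at any fixed field. The natural length and energy scales are

$$\ell=(s^2/F)^{1/(1+\min(p,1))},\qquad N=F\ell. \tag{3}$$

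For $p\ge1$, $N=(\sigma/k_BT)^{3/2}\sqrt{ebE/\sigma}$ is the combination appearing in Eq. (1).

The film $\Lambda$ has $L$ layers, lateral width $8L$ and insulating sides. Each site of the first layer receives carriers at rate $j$, and the last layer absorbs them. The *core* consists of the sites at distance at least $3L$ from the sides and at least $D\ell$ from both electrodes, where $D$ is a sufficiently large constant. We take $L\ge3D\ell$, with $L$ bounded by a fixed power of $s$. Let $\bar n$ be the steady-state occupation averaged over the core and the disorder. The drift relation then defines the mobility as $\mu=jb/(\bar nE)$. We set $\mu_0=\nu_0eb^2/k_BT$.

**Theorem.** *For $p>1$,*

$$\ln\frac{\mu}{\mu_0}=-\frac12\Big(\frac{\sigma}{k_BT}\Big)^2-[\kappa+o(1)]\Big(\frac{\sigma}{k_BT}\Big)^{3/2}\sqrt{\frac{ebE}{\sigma}}, \tag{4}$$

*where*

$$\kappa=\frac{2\sqrt2}{3}\sqrt\chi\,(1-\theta)_+^{3/2},\qquad \chi=\sum_{k=-\infty}^{\infty}c(k),\qquad \theta=2^p(2-p)_+ . \tag{5}$$

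*For $0<p\le1$, there is a constant $K$ such that, eventually in the limit (2),*

$$N/K\le\ln(\mu/\mu_0)+s^2/2\le KN. \tag{6}$$

The leading term $-s^2/2$ is familiar from percolation theory [10], and Eq. (6) confirms the expected exponent for slowly decaying correlations. The main new result is the second term of Eq. (4).

That term arises as follows. A deep trap is surrounded by a *cage* of high sites at level $W=H$. Such a trap would normally be as hard to enter as to leave. In a field, however, a *ridge* of $H/F$ high sites can join the top of the cage to the upstream region where the ordinary level is already $H$. The cage multiplies the dwell time by $e^H$. The statistical costs of the cage and the ridge are $\theta H$ and $H^3/(6\chi s^2F)$, so the structure matters precisely when $\theta<1$. The idea that a strong field creates geometrical traps goes back to Nguyen and Shklovskii [11] and was developed in Ref. [12]. Their traps come from positional disorder, which is absent here.

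We now prove the theorem. Set $\nu_0=j=1$, so that $\mu/\mu_0=1/(F\bar n)$. The letter $K$ denotes positive constants, independent of $s$ and $F$, that may change from line to line. By Eq. (2),

$$\ell\to\infty,\qquad \ell\ln s=o(N),\qquad s\sqrt{\ln s}=o(N),\qquad N=s^2/\ell^{\min(p,1)}=o(s^2).$$

Place the origin at a core site that has $d$ layers upstream of it, and write the occupations as $n_x=e^{-W_x}v_x$. The master equation becomes Kirchhoff's law for the voltages $v_x$. The bond resistances are $e^{\max(W_x,W_y)}$, and the collecting layer is grounded. The factor $e^{-W_0}$ shifts the Gaussian distribution, so that

$$\langle n_0\rangle=e^{s^2/2}\langle v_0\rangle',\qquad W_x=\phi_x-s^2c(x)-Fz. \tag{7}$$

In the primed average, $\phi$ is Gaussian with mean zero and covariance $s^2c$. All probabilities over the disorder refer to this average from now on.

For $p>1$ we shall show, uniformly over the core, that

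$$\kappa N-o(N)-Kd\ln s\le\ln\langle v_0\rangle'\le\kappa N+o(N). \tag{8}$$

For $p\le1$ we show the same with $\kappa N$ replaced by $-KN$ on the left and by $-N/K$ on the right. The core contains sites with $d=O(\ell)$, and $\ln|\Lambda|=O(\ln s)$. These bounds therefore imply the theorem. If $L\ln s=o(N)$, they match at every core site separately, so the effect is not confined to a contact layer.

The proof uses two auxiliary estimates. For nonnegative weights $m,m'$ on the sites, write

$$\phi(m)=\sum_x m_x\phi_x,\qquad c(x,m)=\sum_y c(x-y)m_y,\qquad c(m,m')=\sum_x m_x\,c(x,m').$$

The first estimate concerns rays from the origin. Let the direction $\omega$ be uniformly distributed on a cap of the unit sphere whose rim lies at chord distance $u$ from its pole. The value $u=2$ gives the whole sphere. To each $\omega$ in some subset of the cap, assign a site $x(\omega)$ with $|x(\omega)|>r_0$ that lies within unit distance of a point $t(\omega)\omega$ on its ray. Let $m_x$ be the probability of the directions assigned to $x$. *For $p<2$, any $\epsilon>0$ and sufficiently large $r_0$, every such assignment satisfies*

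$$c(m,m)\le(I_u+\epsilon)\,c(0,m),\qquad I_u=\frac{2u^{-p}}{2-p}. \tag{9}$$

*If also $p>1$ and $u=2$, then for any sites $x_k$ in the layers $z=-k$, $k\ge1$,*

$$\sum_k c(x_k,m)\le\epsilon. \tag{10}$$

To prove Eq. (9), note that $|t\omega-t'\omega'|^2\ge tt'|\omega-\omega'|^2$. Fix $\delta>0$. Use the asymptotic form of $c$ when the two points are more than a large distance $d_0$ apart, and use $c\le1$ otherwise. This gives

$$c\big(x(\omega)-x(\omega')\big)\le\frac{(1+\delta)A+d_0^p\,\mathbf 1\{|\omega-\omega'|\le d_0/(r_0-1)\}}{(tt')^{p/2}\,|\omega-\omega'|^p}.$$

Now apply $(tt')^{-p/2}\le(t^{-p}+t'^{-p})/2$. The average of $|\omega-\omega'|^{-p}$ over $\omega'$ is largest when $\omega$ is the pole, where it equals $u^{-2}\int_0^u2w^{1-p}dw=I_u$. The average of the indicator term tends to zero as $r_0\to\infty$, because the singularity is integrable. Finally, $c(x(\omega))\ge(1-\delta)At^{-p}$ for large $r_0$. Taking $\delta$ small proves Eq. (9). Note that $\theta=2/I_2$ for $p<2$.

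To prove Eq. (10), split the sum at a distance $t_0$. There is only one $x_k$ per layer, so the pairs with $|x-x_k|>t_0$ contribute at most $Kt_0^{1-p}$. For $r_0\ge2t_0$, the weight of $m$ within distance $t_0$ of $x_k$ is bounded by a solid angle, $Kt_0^2/\max(k,r_0)^2$. The remaining pairs therefore contribute at most $Kt_0^2/r_0$. Choose $t_0$ large, and then $r_0$.

The second estimate controls weights that are chosen after the disorder is known. *For fixed $t>0$, let*

$$Z_t=\sup_m\big[\phi(m)-\tfrac12s^2c(m,m)\big],$$

*where the supremum is over all weights on $\Lambda$ of total mass $t$. Then*

$$\langle e^{Z_t}\rangle'\le e^{o(N)}. \tag{11}$$

We use Maurey's sampling argument [13]. Draw $M$ independent sites from $m/t$ and give each the weight $t/M$. On average over the draws, this leaves $\phi(m)$ unchanged and raises $c(m,m)$ by at most $t^2/M$. Thus $Z_t$ exceeds the maximum over the $|\Lambda|^M$ possible samples by at most $s^2t^2/2M$. For each fixed sample, the exponential of the bracket has Gaussian mean one. Hence $\langle e^{Z_t}\rangle'\le|\Lambda|^Me^{s^2t^2/2M}$. The choice $M=\lceil s/\sqrt{\ln s}\,\rceil$ gives Eq. (11).

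We first establish the lower bound in Eq. (8). Let $S$ be the shell $r\le|x|<r+1$, where $1\le r\le\ell$. The *axis* is the straight line of sites from the injecting layer to the origin. For a function $f$ on $\Lambda$, put $\|f\|^2=f\cdot(s^2c)^{-1}f$. Assumption (ii) gives $\|f\|^2\le\sum_xf_x^2/(c_0s^2)$. If $f_x=s^2c(x,m)$, then $\|f\|^2=s^2c(m,m)$.

*Suppose that $\overline W=f-s^2c-Fz$ never increases along the axis towards the origin, and that $\overline W\ge H-o(N)$ on $S$. Then*

$$\ln\langle v_0\rangle'\ge H-\tfrac12\|f\|^2-o(N)-Kd\ln s. \tag{12}$$

To see this, consider the event that $|\phi-f|\le1$ on the axis and $|\phi-f|\le\epsilon N$ elsewhere. Translating a symmetric set by $f$ multiplies its Gaussian probability by at least $e^{-\|f\|^2/2}$. For a centred Gaussian vector, Šidák's inequality [14] states that $P(|\phi_x|\le a_x\text{ for all }x)\ge\prod_xP(|\phi_x|\le a_x)$. Since $N^2/s^2\gg\ln s$, our event has probability at least $e^{-\|f\|^2/2-Kd\ln s}$.

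On this event, each step along the axis rises by at most 2 and is taken with probability at least $1/(6e^2)$. A carrier injected on the axis thus reaches the origin with probability at least $(6e^2)^{-d}$. It then spends a mean total time $e^{-W_0}R_{\rm eff}$ there, where $R_{\rm eff}$ is the resistance between the origin and the collector. Every bond leaving the ball $|x|<r$ ends on $S$, so $R_{\rm eff}\ge e^{H-2\epsilon N}/(6|\Lambda|)$. Since $\epsilon$ is arbitrary, Eq. (12) follows.

For $p\le1$, take $f=0$, $r=\ell$ and $H=-KN$. This gives the required lower bound at once.

For $p>1$, take $H=\eta N$ with $0<\eta\le\sqrt{2\chi}$ fixed. We build $f=f_1+f_2+f_3$ from a cage, a ridge and a small correction.

(i) *The cage.* Let $m$ be the uniform distribution on the sphere of radius $r$, rounded to the nearest sites. There are three cases.

For $p<2$, choose $r$ so that $As^2r^{-p}=H$, and put $f_1=\theta s^2c(\cdot,m)$. Because $|\omega-\omega'|^{-p}$ is integrable, $c(x,m)=[1+o(1)]AI_2r^{-p}$ uniformly within a bounded distance of the sphere. Thus $f_1=2H+o(N)$ on $S$.

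For $p=2$, choose $r=\ell^{1/2}$. Near the sphere, $c(x,m)$ is bounded above and below by multiples of $r^{-2}\ln r$. Put $f_1=Ks^2c(\cdot,m)/\ln r$ with $K$ large. Then $\|f_1\|^2=O(N/\ln r)$.

For $p>2$, choose $r=\ell^{1/p}$. Put $f_1=KN$ on $S$, with $K$ large, and $f_1=0$ elsewhere. Then $\|f_1\|^2=O(Nr^2/\ell)=o(N)$.

In all three cases $r\to\infty$, $r=o(\ell)$, and

$$f_1-s^2c\ge H-o(N)\ \text{ on }S,\qquad \tfrac12\|f_1\|^2=\theta H+o(N),\qquad 0\le f_1\le KN\min\{1,(r/|x|)^p\}. \tag{13}$$

(ii) *The ridge.* Label the axis sites by their upstream distance $k$. Put $g_k=(H-Fk)_+$ for $k\ge1$, and $g_k=0$ otherwise. Give site $k$ the weight $\lambda_k=g_k/(\chi s^2)$, and set $f_2=s^2c(\cdot,\lambda)\ge0$. Since $c(\lambda,\lambda)\le\chi\sum\lambda_k^2$,

$$\tfrac12\|f_2\|^2\le\frac{H^3}{6\chi s^2F}=\frac{\eta^3N}{6\chi}.$$

The cross term between $f_1$ and $f_2$ is $o(N)$. For $p<2$ this follows from Eq. (10) and $s^2\lambda_k\le H/\chi$. For $p\ge2$ it follows from $\|f_1\|^2=o(N)$.

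(iii) *The correction.* Let $k_1=\lceil r\rceil$. Let $f_3$ vanish off the axis, and on the axis set

$$f_3(k)=(H-Fk)_+-f_2(k)-f_1(k)+s^2\min\{c(k),c(k_1)\}.$$

On the axis this gives $\overline W(k)=\max(H,Fk)-s^2[c(k)-c(k_1)]_+$, which is monotone and equals $H$ at the shell. Off the axis, $\overline W\ge H-o(N)$ on $S$ by Eq. (13), since $Fr=o(N)$.

It remains to bound the cost of $f_3$. On the axis, $f_2$ is the convolution of $g$ with the fixed probability distribution $c(k)/\chi$. A fixed translation changes $g$ by a vanishing fraction of its square-sum norm. Dominated convergence therefore gives $\sum_k[g_k-f_2(k)]^2=o(\ell N^2)$. The other terms of $f_3$, including the site $k=0$, have square sum $O(rN^2)$. Hence $\|f_3\|^2=o(\ell N^2/s^2)=o(N)$.

Equation (12) now reads

$$\ln\langle v_0\rangle'\ge\Big[(1-\theta)\eta-\frac{\eta^3}{6\chi}\Big]N-o(N)-Kd\ln s.$$

For $\theta<1$ the bracket equals $\kappa$ at $\eta^2=2\chi(1-\theta)$. For $\theta\ge1$ we let $\eta\to0$. This proves the lower bound.

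We next prove the upper bound, which shows that no other structure traps carriers more effectively. Put $h=\ln(v_0/|\Lambda|^2)$ and call a site *high* if $W_x\ge h$. It suffices to bound $\langle e^h\rangle'$.

No bond carries more than the total current, which is at most $|\Lambda|$. A self-avoiding path has fewer than $|\Lambda|$ bonds. Adding the voltage drops shows that *every path to the collector from a site with $v_x\ge v_0$ contains a high site.*

By the maximum principle, every upstream layer contains a site with $v_x\ge v_0$. From that site we may move within the layer to any *column*, meaning a line of sites parallel to the field, and follow the column to the collector. We obtain the following alternative for each $1\le k\le d$:

$$\text{layer }-k\text{ contains a high site, or every column contains a high site with }z>-k. \tag{14}$$

This first yields a rough bound. By Eq. (14), there are $\lfloor\ell\rfloor$ high sites with $z\ge-\ell$ that lie either in consecutive layers or in consecutive columns of one row. Their uniform distribution $m$ has $c(m,m)\le\lfloor\ell\rfloor^{-1}\sum_{|k|\le\ell}c(k)$. Also, by Eq. (7),

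$$2h\le2\phi(m)+2N\le Z_2+2s^2c(m,m)+2N.$$

Equation (11) then gives

$$\langle e^{2h}\rangle'\le e^{KN}\quad(p>1),\qquad \langle e^{2h}\rangle'\le e^{o(s^2)}\quad(p\le1). \tag{15}$$

We use this to discard two exceptional events, for fixed $\epsilon$ and $r_0$.

The first event, needed only for $p<2$, is that $h\ge-N$ and some site with $|x|\le r_0$ is high. At that site $\phi_x\ge s^2c(x)-o(s^2)$, and $c(x)>0$. The probability is therefore at most $e^{-s^2/K}$.

The second event, needed only for $p>1$, is the failure of the following property:

$$\begin{gathered}\text{every set of sites meeting at least }\epsilon^4\ell^2\text{ columns contains}\\ \text{a site with }\phi\le\epsilon N\text{ and a site with }\phi\ge-\epsilon N.\end{gathered} \tag{16}$$

Choose $q$ with $1<q<\min(p,2)$. The uniform distribution $m$ on $n$ sites in distinct columns has $c(m,m)\le Kn^{-q/2}$. For $n\ge\epsilon^4\ell^2$ this gives $s^2c(m,m)=o(N)$. If Eq. (16) fails, then $Z_t\ge t\epsilon N-o(N)$ for either $\phi$ or $-\phi$. By Eq. (11), the probability is at most $e^{-t\epsilon N+o(N)}$ for every fixed $t$.

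By Eq. (15) and the Cauchy–Schwarz inequality, each exceptional event contributes at most $e^{-N}$ to $\langle e^h\rangle'$. So does the event $h<-N$. We exclude all three from now on.

The sites whose closed unit cubes meet a ray form a connected chain of nearest neighbours. If this chain contains a high site, we assign to the ray the first such site, $x(\omega)$. This assignment satisfies the hypotheses of Eq. (9).

For $p\le1$, use the downstream cap with $u=1.1$. Its rays make angles below $67^\circ$ with the field, so they reach the collector inside the film. Each therefore has a high site, and that site has $z\ge t(\omega)/3$. Since $I_{1.1}<2$, Eq. (9) gives

$$h\le Z_1+s^2\big[\tfrac12c(m,m)-c(0,m)\big]-F\sum_xm_xz\le Z_1-\frac1K\int\big(s^2t^{-p}+Ft\big)\,d\omega .$$

Here $d\omega$ is normalized on the cap. The integrand is at least $N$ for every $t$. Equation (11) now completes the proof of Eq. (6).

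For $p>1$, we may assume $h>3\epsilon N$, since the remaining configurations contribute at most $e^{3\epsilon N}$. For $p<2$, fix $\vartheta$ with $0<\vartheta<\min(\theta,1)$. For $p\ge2$, set $\vartheta=0$. In what follows, $K$ may depend on $\vartheta$ but not on $\epsilon$. We show that every remaining configuration contains both a ridge and a cage.

To find the ridge, let $R=\lfloor\ell\sqrt{2\chi(1-\vartheta)}\rfloor$. We claim that each layer $-k$, $1\le k\le R$, contains a site $x_k$ with

$$h\le\phi_{x_k}+Fk+2\epsilon N. \tag{17}$$

A high site in the layer has this property. If there is none, Eqs. (14) and (16) supply a high site with $z>-k$ and $\phi\le\epsilon N$, so that $h\le\epsilon N+Fk$. Equation (16) also supplies a site in the layer with $\phi\ge-\epsilon N$, and this site satisfies Eq. (17).

Give $x_k$ the weight $\lambda_k=2(R-k)/[R(R-1)]$. These weights sum to one, and $c(x_k-x_{k'})\le c(k-k')$ by assumption (i). Therefore

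$$\sum_kk\lambda_k=\frac{R+1}{3},\qquad c(\lambda,\lambda)\le\chi\sum_k\lambda_k^2=[1+o(1)]\frac{4\chi}{3R}. \tag{18}$$

The cage is needed only when $\vartheta>0$. Follow the rays in all directions up to radius $\rho=\epsilon\ell$. If a ray meets no high site, continue from its endpoint along a column to the collector. That column must contain a high site with $z\ge-\rho-1$, where $\phi\ge h-F(\rho+1)>\epsilon N$. By Eq. (16), there are fewer than $\epsilon^4\ell^2=\epsilon^2\rho^2$ such columns.

A part of the sphere whose projection has area $\epsilon^2\rho^2$ covers a fraction at most $K\epsilon$ of all directions; the extreme case is a band around the equator. Thus a fraction at least $1-K\epsilon$ of the rays meet a high site. Let $m$ be the resulting weight, normalized to one. For small $\epsilon$ and large $r_0$, Eqs. (9) and (10) and the inequality $\vartheta<2/I_2$ give

$$\tfrac12\vartheta^2c(m,m)\le\vartheta\,c(0,m),\qquad s^2c(m,\lambda)\le K\epsilon N. \tag{19}$$

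All sites carrying $m$ are high and have $z\ge-\rho-1$. Hence

$$h\le\phi(m)-s^2c(0,m)+2\epsilon N. \tag{20}$$

Now add $\vartheta$ times Eq. (20) to $(1-\vartheta)$ times the $\lambda$-average of Eq. (17). Apply the definition of $Z_1$ to the weight $\vartheta m+(1-\vartheta)\lambda$. The self-energy of the cage is cancelled by the first inequality in Eq. (19). With Eq. (18) we are left with

$$\begin{aligned}h&\le Z_1+(1-\vartheta)^2\,\frac{2\chi s^2}{3R}+(1-\vartheta)\frac{FR}{3}+K\epsilon N\\ &\le Z_1+\Big[\frac{2\sqrt2}{3}\sqrt\chi\,(1-\vartheta)^{3/2}+K\epsilon\Big]N.\end{aligned}$$

Average $e^h$ using Eq. (11). Then let $\epsilon\to0$, and finally let $\vartheta\to\min(\theta,1)$. This gives the upper bound in Eq. (8) and completes the proof. ∎

We now compare the result with the two disorder models; Table I summarizes the comparison.

(i) For the UGDM, $\chi=1$ and $\theta=0$, so $C_0=-2\sqrt2/3\approx-0.943$. Its asymptotic $\gamma$ is proportional to $-T^{-3/2}$, whereas the fitted form of Ref. [2] grows as $T^{-2}$.

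(ii) For $p\ge2$, which includes the quadrupolar exponent, $C_0=-(2\sqrt2/3)\sqrt\chi$. Such correlations strengthen the decrease, because they make the ridge more probable. The drift velocity itself falls when the field is doubled.

(iii) The negative coefficient disappears as $(p-p_c)^{3/2}$ when $p$ decreases to $p_c$. Below $p_c$, the attractive tail of the trap makes the cage too improbable.

(iv) For $p<1$, the field term in Eq. (6) is of larger order than $s\sqrt F$. *Within the class considered, a finite positive $C_0$ therefore requires $p=1$.* This sharpens the test of Ref. [1]. At low temperature, the $T^{-3/2}\sqrt E$ form is shared by the UGDM, and only together with a positive sign does it identify a $1/r$ correlation.

The theorem has definite limits. It concerns dilute carriers in the limit (2), and it does not treat infinite thickness at fixed temperature. Simulations at moderate $\sigma/k_BT$ show a rising mobility for both the UGDM and quadrupolar disorder [2,6,8]. We have not located the crossover to Eq. (4), so it should not be used to refit the phthalocyanine data. For $1<p\le p_c$, we show that $C_0=0$ but do not determine the smaller field term.

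The negative sign does persist for any bounded hopping range. The construction leading to Eq. (12) needs only a thicker shell, so the right-hand side of Eq. (4) remains an upper bound on $\ln(\mu/\mu_0)$. Tunnelling over unbounded distances can bypass the cage and is not covered.

In conclusion, we have obtained the exact low-temperature PF coefficient of three-dimensional Gaussian disorder for all correlation exponents $p>1$. It is negative beyond $p_c=1.690\ldots$, because the field feeds carriers along rare ridges into caged traps. Spatial correlation alone is therefore not sufficient for an increasing PF mobility in this limit. Among the correlations considered, it must decay as $1/r$.

**References**

[1] A. K. Mahapatro and S. Ghosh, *Charge Carrier Transport in Metal Phthalocyanine Based Disordered Thin Films*, arXiv preprint (April 2006).

[2] H. Bässler, Phys. Status Solidi B **175**, 15 (1993).

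[3] Yu. N. Gartstein and E. M. Conwell, Chem. Phys. Lett. **245**, 351 (1995).

[4] D. H. Dunlap, P. E. Parris and V. M. Kenkre, Phys. Rev. Lett. **77**, 542 (1996).

[5] S. V. Novikov, D. H. Dunlap, V. M. Kenkre, P. E. Parris and A. V. Vannikov, Phys. Rev. Lett. **81**, 4472 (1998).

[6] S. V. Novikov, arXiv:1303.4605 and arXiv:2002.08985.

[7] A. Valov, N. Levi and B. Meerson, arXiv:2405.09850.

[8] S. V. Novikov, arXiv:1303.4888.

[9] A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960).

[10] J. Cottaar, L. J. A. Koster, R. Coehoorn and P. A. Bobbert, Phys. Rev. Lett. **107**, 136601 (2011).

[11] Nguyen Van Lien and B. I. Shklovskii, Solid State Commun. **38**, 99 (1981).

[12] A. V. Nenashev *et al.*, arXiv:0808.2430.

[13] G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle, École Polytechnique (1980–81).

[14] Z. Šidák, J. Am. Stat. Assoc. **62**, 626 (1967).

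**Table I.** Field-dependent term of $\ln\mu$ according to the one-dimensional rule and according to the theorem. In the last four rows, $N=(\sigma/k_BT)^{3/2}\sqrt{ebE/\sigma}$.

| Correlation | One-dimensional rule | Three dimensions, limit (2) |
|---|---|---|
| $0<p\le1$ | $+E^{p/(p+1)}$ | positive, of order $s^{2/(p+1)}F^{p/(p+1)}$ |
| $1<p\le p_c$ | $+E^{p/(p+1)}$ | $o(N)$ |
| $p_c<p<2$ | $+E^{p/(p+1)}$ | $-\frac{2\sqrt2}{3}\sqrt\chi\,[1-2^p(2-p)]^{3/2}N$ |
| $p\ge2$ | $+E^{p/(p+1)}$ | $-\frac{2\sqrt2}{3}\sqrt\chi\,N$ |
| none (UGDM) | $+E$ | $-\frac{2\sqrt2}{3}N$ |
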